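\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Meissner Screening along the Field in a Vortex Line Liquid;
Exact Bounds at Finite Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact bounds on the longitudinal helicity modulus of a lattice
London superconductor of thickness $L_z$. At every vortex density, in the
lattice and in the liquid alike, an infinitely wide slab screens perfectly
along ${\bf B}$ whenever $L_z<(4/\pi)\Lambda$, where $\Lambda=\phi_0^2/8\pi T$.
The limit is taken in a suitable applied field whose nonuniformity tends to
zero. The constant $4/\pi$ is sharp for $L_z\ll\lambda$. At high $T$ the
screening appears only at widths exponentially large in $L_z$.
\end{abstract}
\maketitle

Over much of the mixed state of a high $T_c$ superconductor, the vortex lines
form a liquid. Both theory \cite{Nel,Feig} and flux transformer experiments
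\cite{Safar} raised the question of whether this liquid can still superconduct
along ${\bf B}$. Chen and Teitel \cite{CT} simulated a lattice London model
with finite penetration length $\lambda$. They found such coherence up to
$T_c\simeq2.0J_0$, with melting at $T_m\simeq1.2J_0$. From the analogy between
vortex lines and 2D bosons, they estimated that a slab of thickness $L_z$
should stay coherent up to a Kosterlitz-Thouless (KT) point,
$L_z\simeq(4/\pi)\Lambda$. This point lies an order of magnitude above their
$T_c$. They attributed the gap to vortex rings and line intersections, which
would invalidate the analogy.

Some later simulations supported a coherent liquid \cite{CT97,Hag}. Others
concluded that in the bulk limit coherence is lost at melting \cite{bulk}.
Rigorous work on screening and roughening \cite{Debye,FS,BPR,OAI} treats 2D
models whose dual Coulomb gas has positive weights. It does not cover the
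vortex liquid, where ${\bf B}$ makes the dual weights complex.

Here we overcome this difficulty and prove that coherence extends all the way
to the KT point, with all rings and intersections included. We take the
thermodynamic limit in the presence of a vanishingly weak perturbation of the
applied field, much as one does to define a spontaneous magnetization. We then
prove two bounds in the opposite direction, which hold in any applied field.
The sharp constant $4/\pi$ relies on a recent preprint on the 2D discrete
Gaussian model \cite{OAI}. With $2/\pi$ in its place, the proof of coherence
does not use that work.

We use the Hamiltonian of Ref.~\cite{CT} on a periodic $L\times L\times L_z$
mesh, with $L\ge4$ and $L_z$ even, and lengths in units of the mesh spacing.
The vorticity ${\bf n}$ is a conserved integer field on the links. It has
total flux $fL^2$ along $z$, and none along $x$ or $y$. Let $\eta$ be the
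nonuniform part of the applied field, in flux quanta per plaquette. Then
\begin{equation}
 {\cal H}/T=U({\bf n}-\eta),\qquad U({\bf n})=\Lambda\,({\bf n},G{\bf n}),
 \qquad G=\frac{1}{1+\lambda^2Q^2},
\label{eH}
\end{equation}
where $Q^2=\sum_\mu(2-2\cos q_\mu)$ and
$\Lambda=2\pi^2J_0\lambda^2/T=\phi_0^2/8\pi T$. Fourier transforms are
unitary. Constants $C$ may depend on $\lambda$, $L_z$ and $\Lambda$, but never
on $f$, $L$, $q$, or the length $R$ introduced below.

Coherence along ${\bf B}$ is measured by the helicity modulus
$\Upsilon_z=J_0\lambda^2Q^2G\,\gamma_z(q)$ at ${\bf q}=q\hat{\bf x}$, where
$\gamma_z(q)=1-2\Lambda G\,{\rm Var}\,n_y({\bf q})\le1$. The criterion of
Ref.~\cite{CT} is perfect screening, $\gamma_z\to1$ as $q\to0$. The horizontal
vorticity summed over $z$ is a conserved 2D current with no net flux. It
therefore equals $\hat{\bf z}\times\nabla h$ for an integer height $h(x,y)$,
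defined up to a constant, and
\begin{equation}
 1-\gamma_z(q)=\frac{2\Lambda}{L_z}\,G\,Q^2\,{\rm Var}\,h_q .
\label{eg}
\end{equation}

Our basic tool is an inequality of Regev and Stephens-Davidowitz \cite{RSD}.
For a lattice ${\cal L}$ and a positive definite quadratic form $E$, the sums
$\Theta(v)=\sum_{u\in{\cal L}+v}e^{-E(u)}$ obey
\begin{equation}
 \Theta(v)^2\Theta(v')^2\le\Theta(0)^2\,\Theta(v+v')\,\Theta(v-v').
\label{eRSD}
\end{equation}
We need two known consequences \cite{RSD,FP}. Call a function \emph{of
positive type} if it is a superposition of $\cos(p\cdot u)$ with nonnegative
weights. For any linear function $X(u)$:

(A) The variance of $X$ under the weight $e^{-E}$ is at least as large on
${\cal L}+v$ as on ${\cal L}$.

(B) Multiplying the weight $e^{-E}$ on ${\cal L}$ by a nonnegative function of
positive type cannot increase $\langle X^2\rangle$.

\noindent
To get (A), expand Eq.~(\ref{eRSD}) to second order in $v'$. To get (B), apply
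Eq.~(\ref{eRSD}) to the dual lattice. Poisson summation and the inequality of
arithmetic and geometric means give
$\langle\cos p\!\cdot\!u\,\cos p'\!\cdot\!u\rangle\ge
\langle\cos p\!\cdot\!u\rangle\langle\cos p'\!\cdot\!u\rangle$.
Now expand in $p'$ and integrate over $p$. Functions of positive type include
$e^{-E'}$ for any form $E'\ge0$, indicators of sublattices, and
autocorrelations. The class is closed under products and, for summable
functions, under summing out variables.

We first construct the perturbation. Suppose that $L_z<(4/\pi)\Lambda$. Fix
$\sigma$ with $L_z/2\Lambda<\sigma<2/\pi$, so that
$\delta=L_z/2\Lambda\sigma<1$. For a length $R\ge\max(\lambda,2)$, put
\begin{equation}
 \varepsilon({\bf q}_\perp)=\delta\,
 \frac{1+\lambda^2Q_\perp^2}{1+R^2Q_\perp^2}\le\delta .
\end{equation}
For ${\bf q}_\perp\ne0$, let $n_T({\bf q})$ be the horizontal component of
${\bf n}$ that is divergence free within each layer. We give $\eta$ only such
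components, and only at $q_z\ne0$, so that it does not couple to $h$. Draw the
pair $({\bf n},\eta)$ with weight
\begin{equation}
 \exp\Big[-U({\bf n}-\eta)
 -\Lambda\sum_{\bf q}G\,(\varepsilon^{-1}-1)|\eta_T|^2\Big].
\label{ejoint}
\end{equation}
At fixed $\eta$, the vortices have exactly the Gibbs distribution of
Eq.~(\ref{eH}). We may therefore regard $\eta$ as a quenched field, and we
denote its average by an overbar. This way of generating disorder is borrowed
from spin glass theory and statistical inference \cite{Nish}.

At fixed ${\bf n}$, $\eta_T$ is Gaussian with mean $\varepsilon n_T$ and
variance $\varepsilon/2\Lambda G$. Integrating it out leaves the annealed
weight
\begin{equation}
 e^{-U(S{\bf n})-E(h)},\qquad
 E(h)=\frac{1}{2\sigma}\sum_{{\bf q}_\perp\ne0}
 \frac{|h_q|^2}{Q_\perp^{-2}+R^2}.
\label{eann}
\end{equation}
Here $S$ multiplies $n_T$ by $\sqrt{1-\varepsilon}$ at every $q_z$ and leaves
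the other components alone, so it acts layer by layer. The term $E$ restores
the energy that $S$ removes at $q_z=0$. We write $\langle\cdot\rangle_a$ for
averages with the weight (\ref{eann}), and $\langle\cdot\rangle_E$ for
averages over integer heights with the weight $e^{-E}$ alone.

Next we show that $U(S{\bf n})$ can only reduce the fluctuations of $h$,
whatever the value of $f$. We use reflection positivity \cite{FSS} in planes
perpendicular to ${\bf B}$. Place horizontal links at integer $z$ and vertical
links at half integer $z$, and define
\begin{equation}
 (\vartheta{\bf n})_\perp(z)=-{\bf n}_\perp(-z),\qquad
 (\vartheta{\bf n})_z(z)=n_z(-z).
\end{equation}
This reflection preserves the constraints on ${\bf n}$ and commutes with $G$
and $S$. Let $a$ and $a'$ be the values of ${\bf n}$ and $\vartheta{\bf n}$ in
the upper half, $0<z<L_z/2$. Let $s$ be the values of ${\bf n}$ in the mirror
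layers $z=0$ and $L_z/2$. Both $a$ and $a'$ range over the same set: integer
fields with vertical flux $fL^2$ that are conserved between the mirrors. The
remaining constraints are conservation in the mirror layers and zero net
horizontal flux. They are homogeneous and linear in $u=(a-a',s)$, so $u$ ranges
over an unshifted lattice.

Let $e(a)$ be the conserved, $\vartheta$-even field that equals $a$ in the
upper half and vanishes in the mirror layers. The odd part
$o=({\bf n}-\vartheta{\bf n})/2$ is a linear function of $u$, and so is $h$.
Since ${\bf n}=e(a+a')/2+o$, the parallelogram law gives
\begin{equation}
 U({\bf n})=\tfrac12U(e(a))+\tfrac12U(e(a'))+D(u),\qquad
 D(u)=U(o)-U(e_-),
\label{esplit}
\end{equation}
where $e_-=e(a-a')/2$. For every real conserved ${\bf n}$ we claim that
\begin{equation}
 D(u)\ge\Lambda\sum_{\text{links in }z=0}(G{\bf n})^2\ge0 .
\label{eD}
\end{equation}
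To prove this, put
$\|b\|^2=(b,b)+\lambda^2(\nabla\times b,\nabla\times b)$. For conserved
${\bf n}$ and any $b$,
\begin{equation}
 2({\bf n},b)-\|b\|^2=({\bf n},G{\bf n})-\|b-G{\bf n}\|^2 .
\label{evar}
\end{equation}
The field $b=Ge_-$ is even, so it vanishes in the mirror layers. Reverse its
sign in the lower half and call the result $b'$. No plaquette crosses a
mirror, so $\|b'\|=\|b\|$. Also $o=e_-$ in the upper half and $o=-e_-$ in the
lower half, so $(o,b')=(e_-,b)$. Applying Eq.~(\ref{evar}) to both pairs gives
$D=\Lambda\|b'-Go\|^2$. In the layer $z=0$ we have $b'=0$ and $Go=G{\bf n}$,
which proves Eq.~(\ref{eD}).

Applied to $S{\bf n}$, Eq.~(\ref{esplit}) shows that the annealed distribution
of $u$ is
\begin{equation}
 P(u)\propto e^{-E(h)}\,e^{-D(Su)}\sum_{a-a'\ {\rm fixed}}K(a)K(a'),
 \qquad K(a)=e^{-U(Se(a))/2}.
\label{eP}
\end{equation}
The vortex density enters only through the last factor, which is an
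autocorrelation. The product of the last two factors is thus of positive type.
It is summable, because $U(S{\bf n})$ is positive definite. Summing over $u$
at fixed $h$ and using (B), we obtain
\begin{equation}
 \overline{{\rm Var}\,h_q}\le\langle|h_q|^2\rangle_a
 \le\langle|h_q|^2\rangle_E .
\label{ecomp}
\end{equation}
The first inequality holds because conditioning on $\eta$ lowers a variance on
average.

Equation (\ref{eP}) also shows that $\eta$ is small. Let $X(u)$ be the overlap
of $GS{\bf n}$ with a real unit vector on the links of the layer $z=0$. By
Eq.~(\ref{eD}), $P=e^{-\Lambda X^2/2}\Phi$ with $\Phi$ of positive type. This
$\Phi$ is summable, since $\Lambda X^2\le U(S{\bf n})$. Hence
$\sum_u\Phi\,e^{-\Lambda(X-t)^2/2}$ has a nonnegative Fourier transform in
$t$, and is largest at $t=0$. Its second derivative there gives
$\langle X^2\rangle_a\le1/\Lambda$. The weight (\ref{eann}) is translation
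invariant, so for each ${\bf q}_\perp\ne0$ this yields
\begin{equation}
 \frac{1-\varepsilon}{L_z}\sum_{q_z}G^2\langle|n_T|^2\rangle_a
 \le\frac1\Lambda .
\end{equation}
Let $\eta_{\rm rms}^2=(\eta,\eta)/L^2L_z$. Since $G\ge1/(1+12\lambda^2)$ and
$\varepsilon\le\delta<1$, summing over the modes of $\eta$ gives
\begin{equation}
 \overline{\eta_{\rm rms}^2}=\frac1{L^2L_z}\sum_{\bf q}
 \Big[\varepsilon^2\langle|n_T|^2\rangle_a+\frac{\varepsilon}{2\Lambda G}\Big]
 \le\frac{C}{L^2}\sum_{{\bf q}_\perp\ne0}\varepsilon
 \le C\,\frac{\ln R}{R^2}.
\label{eeta}
\end{equation}

It remains to show that $Q^2\langle|h_q|^2\rangle_E\to0$, however large $R$
is. We first treat $L_z<(2/\pi)\Lambda$, where we may choose $\sigma<1/\pi$.
Let $\psi$ be the continuous Gaussian field with weight $e^{-E(\psi/2\pi)}$.
Once all differences of $\psi$ are given modulo $2\pi$, the field $\psi/2\pi$
lies on a shifted lattice of heights. By (A),
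\begin{equation}
 4\pi^2\langle|h_q|^2\rangle_E\le\langle|\psi_q-Y|^2\rangle
\label{erec}
\end{equation}
for every $2\pi$-periodic function $Y$ of those differences. The problem of
recovering a Gaussian field from its phases was studied by Garban and
Sep\'ulveda, and by Aru and Junnila \cite{rec}. Our choice of $Y$ is in the
spirit of the latter.

For a difference $\chi=\psi({\bf r}+{\bf d})-\psi({\bf r})$, define
$W(\chi)=e^{\langle\chi^2\rangle/2}\sin\chi$. Gaussian integration gives
\begin{equation}
 \big\langle[W(\chi)-\chi][W(\chi')-\chi']\big\rangle=\sinh t-t,\qquad
 t=\langle\chi\chi'\rangle .
\label{esinh}
\end{equation}
Take integer lengths $\ell_k=2^k\ell_0$ for $k=1,\dots,M$, where $M$ is the
largest integer with $q\ell_M\le\pi/4$. Let $B_k$ be the box
$\ell_k\le d_x<2\ell_k$, $0\le d_y<\ell_k$. We choose
\begin{equation}
 Y=\frac1{\alpha L}\sum_{\bf r}e^{iqx}\sum_{k,\,{\bf d}\in B_k}
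 \frac{W(\psi({\bf r}+{\bf d})-\psi({\bf r}))}{M\ell_k^3},\qquad
 \alpha=\sum_{k,\,{\bf d}\in B_k}\frac{e^{-iqd_x}-1}{M\ell_k^3}.
\end{equation}
Replacing $W(\chi)$ by $\chi$ turns $Y$ into $\psi_q$, so the error in
Eq.~(\ref{erec}) is a sum of terms (\ref{esinh}). Also $|\alpha|\ge2q/\pi$,
because $\sin qd_x\ge2q\ell_k/\pi$.

Up to a constant, the covariance of $\psi$ is
${\cal G}({\bf r})=4\pi^2\sigma[g({\bf r})+R^2\delta_{{\bf r},0}]$, where $g$
is the 2D lattice Green function. Uniformly in $L$, it obeys the standard
estimates $g(0)-g({\bf r})=(2\pi)^{-1}\ln(1+r)+O(1)$ and
$|\nabla g|\le C/(1+r)$. Consider a difference along ${\bf d}\in B_k$ based at
the origin, and one along ${\bf d}'\in B_{k'}$ based at ${\bf r}$, with
$k'\ge k$. Then $t=V({\bf r}+{\bf d}')-V({\bf r})$, where
$V({\bf r})={\cal G}({\bf r}-{\bf d})-{\cal G}({\bf r})$. For $r\ge6\ell_k$ we
have $|V|\le C\ell_k/r$. For $r<6\ell_k$,
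\begin{equation}
 |V|\le C+2\pi\sigma\ln\frac{\ell_k}{1+\min(r,|{\bf r}-{\bf d}|)}
 +4\pi^2\sigma R^2(\delta_{{\bf r},0}+\delta_{{\bf r},{\bf d}}).
\end{equation}
Since $2\pi\sigma<2$, the singularities of $|V|^3e^{|V|}$ are integrable, and
\begin{equation}
 \sum_{\bf r}|V|^3e^{|V|}\le C\ell_k^2 .
\label{eV}
\end{equation}
To make this hold also for the sites $0$ and ${\bf d}$, we take $\ell_0$ to be
the first integer above $\exp[4\pi^2\sigma R^2/(1-\pi\sigma)]$.

Because $e^{|V|}\le e+|V|^3e^{|V|}$, Eq.~(\ref{eV}) bounds by $C$ the average
of $e^{|V|}$ over any $\ell_k^2$ or more sites. With
$V'=V({\bf r}+{\bf d}')$ we have
$|\sinh t-t|\le4(|V|^3+|V'|^3)e^{|V|+|V'|}$. The average of
$\sum_{\bf r}|\sinh t-t|$ over ${\bf d}'\in B_{k'}$ is therefore at most
$C\ell_k^2$, and
\begin{equation}
 \langle|\psi_q-Y|^2\rangle\le\frac{C}{|\alpha|^2M^2}
 \sum_{k\le k'}\frac{\ell_k}{\ell_{k'}}\le\frac{C}{q^2M}.
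\end{equation}
Combining this with Eqs.~(\ref{eg}), (\ref{ecomp}) and (\ref{erec}), we find,
for a suitable constant $C_1$,
\begin{equation}
 \overline{1-\gamma_z(q)}\le\frac{C}{\ln(1/q)}
 \qquad\text{whenever}\quad\ln(1/q)\ge C_1R^2 .
\label{erate}
\end{equation}

To reach $\sigma<2/\pi$ we use the following result \cite{OAI}. Give integer
heights on the torus the weight $\exp[-\sum_qA_\rho|h_q|^2/2\sigma']$, where
\begin{equation}
 A_\rho({\bf q})=\sum_{\bf d}(1-\cos{\bf q}\cdot{\bf d})\Big/
 \sum_{\bf d}\tfrac12d_x^2
\end{equation}
and both sums run over $|d_x|,|d_y|\le\rho$.

(C) As $L\to\infty$ with $q=2\pi/L$, $Q^2\langle|h_q|^2\rangle$ tends to a
limit no larger than $\sigma'$. The limit is either zero or at least $2/\pi$.
For fixed $\sigma'>2/\pi$, it is nonzero once $\rho$ is large (see also
Ref.~\cite{BPR}).

\noindent
Choose $\sigma<\sigma'<2/\pi$, so that the limit is zero. One has
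$A_\rho\le\min(Q^2,C/\rho^2)$, and hence
$\sigma'/A_\rho\ge\sigma(Q^{-2}+R^2)$ for large $\rho$. By (B),
$Q^2\langle|h_q|^2\rangle_E\to0$. Equations (\ref{eg}) and (\ref{ecomp}) then
give $\overline{1-\gamma_z(2\pi/L)}\to0$ at every fixed $R$.

We now let $R$ grow slowly enough with $L$; in Eq.~(\ref{erate}) we take
$R^2=\ln(L/2\pi)/C_1$. Both $1-\gamma_z$ and $\eta_{\rm rms}^2$ are
nonnegative. With probability at least $1/3$, each is therefore at most three
times its average. This proves our main result.

\emph{Let $L_z<(4/\pi)\Lambda$. For every $\lambda$ and every vortex density
$f$, there are horizontal fields $\eta$, averaging to zero across the
thickness, such that the model (\ref{eH}) has}
\begin{equation}
 \eta_{\rm rms}\to0,\qquad\gamma_z(2\pi/L)\to1\qquad(L\to\infty).
\label{emain}
\end{equation}
\emph{For $L_z<(2/\pi)\Lambda$ this holds without appeal to (C), with
$\eta_{\rm rms}^2\le C\ln\ln L/\ln L$ and $1-\gamma_z\le C/\ln L$.}

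In two cases one may set $\eta=0$. If $f$ is an integer, we subtract the
uniform field from ${\bf n}$, and $e^{-(U-E)}$ is then of positive type. If
$L_z=2$, all of $n_T$ lies in the mirror layers and contributes only to $D$,
so $D-E\ge0$ in Eq.~(\ref{esplit}). In both cases (B) gives
${\rm Var}\,h_q\le\langle|h_q|^2\rangle_E$ directly. For fractional $f$ and
$L_z>2$ we expect that $\eta$ can also be dropped, but we have not proved it.

One might worry that a well chosen $\eta$ could produce screening at any
thickness. It cannot. Both $f$ and $\eta$ only shift the lattice of vortex
configurations, so by (A),
\begin{equation}
 \gamma_z(q;f,\eta)\le\gamma_z(q;0,0).
\label{emono}
\end{equation}
At $f=\eta=0$, (B) shows that ${\rm Var}\,h_q$ can only decrease if we confine
all vorticity to one layer. This leaves a height model with energy
$\Lambda\sum_qG_0Q_\perp^2|h_q|^2$, where
\begin{equation}
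 G_0=\frac1{L_z}\sum_{q_z}G\le
 \min\Big(\frac1{\tilde L},\frac1{\lambda^2Q_\perp^2}\Big),\qquad
 \tilde L=\sqrt{1+4\lambda^2}\,
 \tanh\Big(L_z\,{\rm arcsinh}\frac1{2\lambda}\Big).
\label{eLt}
\end{equation}
Here $1/\tilde L$ is the value of $G_0$ at ${\bf q}_\perp=0$. For the weight
$\exp[-\frac\beta2\sum(\nabla h)^2]$, Fr\"ohlich and Spencer \cite{FS} proved
that $Q^2\langle|h_q|^2\rangle\ge1/2\beta$ when $\beta$ is below a numerical
constant. We compare with $\beta=2\Lambda/\tilde L$, using (B). There is thus
a numerical constant $c_0$ such that, for every $f$ and $\eta$,
\begin{equation}
 \gamma_z(q)\le1-G\tilde L/2L_z\qquad\text{if}\quad\tilde L>c_0\Lambda .
\end{equation}

For large $\lambda$, (C) sharpens this. Fix $\tau>1$, put $\sigma'=2\tau/\pi$,
and fix $\rho$ so that the limit in (C) is nonzero. By Eq.~(\ref{eLt}),
$\tilde LG_0Q^2\le\min(Q^2,\sqrt{1+4\lambda^2}/\lambda^2)$. Now $A_\rho$ is
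positive for ${\bf q}\ne0$, and $A_\rho/Q^2\to1$ at small ${\bf q}$. Hence
$\tilde LG_0Q^2\le\tau A_\rho$ once $\lambda$ exceeds some $\lambda(\tau)$.
For such $\lambda$, and for every $f$ and $\eta$, (B) and (C) give
\begin{equation}
 \limsup_{L\to\infty}\gamma_z(2\pi/L)\le1-\frac{4\Lambda}{\pi L_z}
 \qquad\text{if}\quad\tilde L\ge\tau^2\,\frac4\pi\Lambda .
\label{eup}
\end{equation}
When $L_z\ll\lambda$ we have $\tilde L\simeq L_z$. Equations (\ref{emain}) and
(\ref{eup}) then meet, and locate the loss of coherence at
$T=\phi_0^2/2\pi^2L_z$ for all $B$. When $L_z\gg\lambda$ we have
$\tilde L\simeq2\lambda$, and a gap remains between the two bounds.

Finally we ask how wide a sample must be to show the screening. Poisson
summation maps the model at $f=\eta=0$ onto conserved integer supercurrents
${\bf j}$ with no net flux. Their weight is
$\exp[-(T/2J_0)\sum_{\bf q}(1+1/\lambda^2Q^2)|{\bf j}_q|^2]$. Two derivatives
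of the free energy with respect to $\eta$ give
\begin{equation}
 \gamma_z(q)=\frac{T}{J_0}\Big(1+\frac1{\lambda^2Q^2}\Big)
 \langle|j_z({\bf q})|^2\rangle .
\end{equation}
By (B), the average can only increase if we drop both the flux constraint and
the term $1/\lambda^2Q^2$ in the weight. Each connected cluster of current can
then be reversed independently, so the clusters add incoherently.

A given cluster with $\sum|j|=m$ occurs with probability at most
$e^{-mT/2J_0}$, since deleting it leaves an allowed configuration. It is
traced by a closed walk of $m$ steps with no immediate reversals, so there are
at most $6\cdot5^{m-1}$ such clusters per site. Its amplitude
$|\sum e^{iqx}j_z|$ is at most $m$. If $m<L_z$ it cannot wind through the
slab. Then $m\ge4$ and $\sum j_z=0$, and the amplitude is at most $Qm^2/2$.
With $\mu=5e^{-T/2J_0}$ and Eq.~(\ref{emono}), we conclude that for
$T>2J_0\ln5$, and for every $f$ and $\eta$,
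\begin{equation}
 \gamma_z(q)\le\frac{6T}{5J_0\lambda^2}(1+\lambda^2Q^2)
 \Big[\frac14\sum_{m\ge4}m^4\mu^m+\frac1{Q^2}\sum_{m\ge L_z}m^2\mu^m\Big].
\label{ecross}
\end{equation}
Whenever the first term is small, $\gamma_z$ can approach unity only at
wavelengths exponentially large in $L_z$.

As an example, take the values $\lambda=5$ and $L_z=30$ of Ref.~\cite{CT}.
Equation (\ref{emain}) holds up to $T=8\pi J_0\lambda^2/L_z\simeq21J_0$, or up
to half of this without (C). Both temperatures are far above $T_m$ and the
reported $T_c$. Yet at $T=10J_0$, Eq.~(\ref{ecross}) keeps $\gamma_z(2\pi/L)$
below $10^{-3}$ for all $30\le L\le10^{20}$. A simulation with $L$ comparable
to $L_z$ thus sees a normal liquid where an infinitely wide slab is coherent.
Our result is therefore compatible with the loss of coherence at melting found
in the bulk \cite{bulk}. We have not settled that bulk question for
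$T<2J_0\ln5$.

In summary, the coherent vortex line liquid, previously supported by
simulation and by the boson analogy, follows from exact inequalities. Up to a
vanishing perturbation of the applied field, it persists for all
$T<\phi_0^2/2\pi^2L_z$ at any vortex density. Vortex rings do not pre-empt the
KT transition of a wide slab. The drop of $\gamma_z$ seen at much lower $T$ is
either a crossover due to finite width, or a transition that an arbitrarily
weak field removes.

\begin{thebibliography}{99}
\bibitem{Nel} D. R. Nelson, Phys. Rev. Lett. {\bf 60}, 1973 (1988).
\bibitem{Feig} M. V. Feigel'man, V. B. Geshkenbein, L. B. Ioffe, and
A. I. Larkin, Phys. Rev. B {\bf 48}, 16641 (1993).
\bibitem{Safar} H. Safar {\it et al.}, Phys. Rev. Lett. {\bf 72}, 1272 (1994).
\bibitem{CT} T. Chen and S. Teitel, Phys. Rev. Lett. {\bf 74}, 2792 (1995),
cond-mat/9412014. At $B=0$, a related KT transition was predicted for
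electrodynamics in $2+1$ dimensions by G. Grignani, G. Semenoff, and
P. Sodano, Phys. Rev. D {\bf 53}, 7157 (1996).
\bibitem{CT97} T. Chen and S. Teitel, Phys. Rev. B {\bf 55}, 15197 (1997),
cond-mat/9702010.
\bibitem{Hag} T. J. Hagenaars {\it et al.}, cond-mat/9701218.
\bibitem{bulk} X. Hu, S. Miyashita, and M. Tachiki, Phys. Rev. Lett.
{\bf 79}, 3498 (1997); A. K. Nguyen and A. Sudb{\o}, cond-mat/9712264;
J. Lidmar and M. Wallin, cond-mat/9812343; P. Olsson and S. Teitel,
Phys. Rev. Lett. {\bf 82}, 2183 (1999).
\bibitem{Debye} W.-S. Yang, J. Stat. Phys. {\bf 49}, 1 (1987);
L. D'Alimonte and P. Lammers, arXiv:2603.28734.
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81}, 527
(1981). We use the form in Theorem 1.1 of V. Kharash and R. Peled,
arXiv:1711.04720.
\bibitem{BPR} R. Bauerschmidt, J. Park, and P.-F. Rodriguez,
arXiv:2202.02286, Theorem 1.1 and Remark 1.2.
\bibitem{OAI} OpenAI, \emph{BKT universality for height and planar spin
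fields}, preprint (September 2026), github.com/openai/math. We use
Theorem 1.1, its extension to all torus sizes, and the facts $a(k)\le k$ and
$a(k)\in\{0\}\cup[8\pi,\infty)$ from Sec.~2. There $k=4\pi^2\sigma'$, and the
limit in (C) is $a(k)/4\pi^2$.
\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math.
{\bf 31}, 749 (2017).
\bibitem{FP} Related comparisons appear in J. Fr\"ohlich and Y. M. Park,
Commun. Math. Phys. {\bf 59}, 235 (1978), and in M. Aizenman, M. Harel,
R. Peled, and J. Shapiro, arXiv:2110.09498.
\bibitem{Nish} H. Nishimori, Prog. Theor. Phys. {\bf 66}, 1169 (1981);
A. Montanari, Eur. Trans. Telecommun. {\bf 19}, 385 (2008).
\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys.
{\bf 50}, 79 (1976).
\bibitem{rec} C. Garban and A. Sep\'ulveda, arXiv:2002.12284; J. Aru and
J. Junnila, Bull. London Math. Soc. {\bf 53}, 861 (2021).
\end{thebibliography}
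\end{document}
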